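\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\pr}{\preccurlyeq}
\newcommand{\AEC}{\mathrm{AEC}}
\newcommand{\SQ}{\mathrm{SQ}}
\newcommand{\EM}{\mathrm{EM}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\otp}{otp}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{context}[theorem]{Context}
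\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainone}{Main Theorem 1}
\newtheorem*{maintwo}{Main Theorem 2}

\begin{document}

\begin{abstract}
Hyttinen, Paolini and Quadrellaro asked when an uncountably categorical class of structures is axiomatisable in $\LL_{\infty,\infty}$. We prove that if $V=L$, or just if $0^\sharp$ does not exist, then an eventually categorical class is axiomatisable exactly when some relation makes it an Abstract Elementary Class ($\AEC$), provided that it is either a weak $\AEC$ with proper extensions or a projective class of $\LL_{\infty,\omega}$. This is a converse, for categorical classes, to the presentation theorems of Shelah and of Shelah and Villaveces. We then show that the same equivalence for \emph{all} eventually categorical classes is independent of $\mathrm{ZFC}$, relative to a supercompact cardinal.
\end{abstract}

\title{Axiomatisable Categorical Classes}
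\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec:intro}

Much of model theory rests on the theorem of Tarski and Vaught on unions of elementary chains. Shelah built it into the definition of an Abstract Elementary Class ($\AEC$) in \cite{Sh87}, and its failure is the main reason why logics with infinite quantifiers have so little structure theory. Well-orders and Hilbert spaces, for example, are axiomatisable in $\LL_{\omega_1,\omega_1}$, but no choice of strong submodel relation turns either class into an $\AEC$. In the other direction there are two presentation theorems. Every $\AEC$ is \emph{projective}, i.e., it is the class of reducts of the models of a sentence of $\LL_{\infty,\omega}$ \cite{Sh87}. Every $\AEC$ is also \emph{axiomatisable}, i.e., it is the class of models of a sentence of $\LL_{\infty,\infty}$ in its own signature, by a theorem of Shelah and Villaveces \cite{ShV} (see also Kueker \cite{Kue}).

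In \cite{HPQ}, Hyttinen, Paolini and Quadrellaro took up the problem of deciding which uncountably categorical classes are axiomatisable, and they looked for conditions under which a class that does not form an $\AEC$ cannot be axiomatised. They worked with \emph{weak $\AEC$s}, where the axioms of Smoothness and Coherence are dropped. Generalising the work of Eklof, Mekler and Shelah on free algebras \cite{EM,MSh}, they isolated a specific failure of Smoothness, the Construction Principle $\mathrm{CP}(\K,\ast)$, and proved the following.

\begin{fact}[Hyttinen-Paolini-Quadrellaro]\label{fact:HPQ}
Assume $V=L$. Let $(\K,\pr)$ be an uncountably categorical weak $\AEC$ with L\"owenheim-Skolem number $\aleph_0$, canonical amalgamation, and universal models in all infinite cardinals. If $\mathrm{CP}(\K,\ast)$ holds, then $\K$ is not axiomatisable.
\end{fact}

This criterion requires an abstract free product, and it is not a necessary condition even for varieties. The free modules over $\mathbb{Z}/6\mathbb{Z}$ do not satisfy the classical Construction Principle, and yet they are not axiomatisable, as one sees from the modules $(\mathbb{Z}/2\mathbb{Z})^{(\lambda)}\oplus(\mathbb{Z}/3\mathbb{Z})^{(\lambda^+)}$. In the present paper we give a necessary and sufficient condition. We say that a class $\K$ is \emph{eventually categorical} if it has exactly one member, up to isomorphism, in each large enough cardinal, and that $\K$ \emph{forms an $\AEC$} if $(\K,\pr)$ is an $\AEC$ for some relation $\pr$. A weak $\AEC$ \emph{has proper extensions} if each of its large enough members has a proper strong extension of the same size. This mild requirement is one of the standing assumptions of \cite[\S3]{HPQ}, and it holds for all the classes in Fact~\ref{fact:HPQ}.

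\begin{mainone}
Assume $V=L$, or just that $0^\sharp$ does not exist. For an eventually categorical class $\K$ the following are equivalent:
\begin{enumerate}[(1)]
\item $\K$ forms an $\AEC$;
\item $\K$ is axiomatisable, and some relation makes it a weak $\AEC$ with proper extensions;
\item $\K$ is axiomatisable and projective.
\end{enumerate}
Moreover, in this case there is a cardinal $\mu$ such that $\K_{\geq\mu}$ is an $\AEC$ under the relation of being an $\LL_{\infty,\theta}$-elementary substructure for all $\theta<\mu$.
\end{mainone}

So, for the classes considered in \cite{HPQ}, the Shelah-Villaveces Theorem accounts for every instance of axiomatisability, and to see this one needs neither amalgamation nor universal models. Clause (3) does not mention a submodel relation at all. It covers any class defined by the existence of a basis, as long as being a basis can be expressed in $\LL_{\infty,\omega}$, and it says that the two presentation theorems together characterise the $\AEC$s among eventually categorical classes.

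Our second result deals with the problem in its original generality, where nothing is known about the class except that it is categorical.

\begin{maintwo}
If the existence of a supercompact cardinal is consistent, then the following statement is independent of $\mathrm{ZFC}$:
\begin{enumerate}
\item[$(\star)$] an eventually categorical class is axiomatisable if and only if it forms an $\AEC$.
\end{enumerate}
More precisely, $(\star)$ holds if $\mathrm{GCH}$ holds and there are arbitrarily large cardinals $\kappa$ which are $\kappa^{+\kappa}$-strongly compact and are limits of regular cardinals $\nu$ satisfying $\square_\nu$. On the other hand, $(\star)$ fails if there is a strongly compact cardinal.
\end{maintwo}

The substance of this theorem is the consistency of $(\star)$. Its failure is witnessed by the free abelian groups, which also show that Main Theorem~1 needs some set-theoretical hypothesis. We do not know whether $(\star)$ holds in $L$; by Main Theorem~1, a counterexample there could be neither projective nor a weak $\AEC$ with proper extensions.

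Categoricity in logics with infinite quantifiers is badly behaved in general. For instance, under $V=L$ the categoricity spectrum of a sentence of $\LL_{\omega_1,\omega_1}$ can encode second-order properties of cardinals (cf.~the introduction of \cite{Sh1019}). Positive results on categoricity have therefore usually started from some control over chains. This is automatic in the work of Makkai and Shelah on $\LL_{\kappa,\omega}$ \cite{MaSh}, and the existence of directed bounds is an explicit hypothesis in the treatments of categoricity for accessible categories \cite{Ros} and for $\mu$-$\AEC$s \cite{BGLRV}. In our results the chain axioms are the conclusion.

The paper is organised as follows. In Section~\ref{sec:succ} we show that, for a sentence categorical in a suitable successor cardinal $\lambda$, a union of $\LL_{\infty,\lambda}$-elementary maps is almost always elementary. The construction used there adapts the method of Palyutin \cite{Pal} and Shelah \cite{Sh81}, who proved in $L$ that a structure of successor size $\lambda$ is $\LL_{\infty,\lambda}$-equivalent to either one or $2^\lambda$ structures of that size. We use the result to cover the union of an arbitrary short elementary chain by copies of initial segments of the model of size $\lambda$, which we call \emph{charts}. Charts determine which type each tuple of the union ought to have, and what is left is to find witnesses for existential formulas inside the union. In Section~\ref{sec:weak} we obtain them from elementary filtrations and prove Main Theorem~1. In Section~\ref{sec:arbitrary} we obtain them from the models of singular cardinality, with the help of compactness. Section~\ref{sec:applications} contains some consequences and the proof of Main Theorem~2.

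\section{Preliminaries}

Signatures are finitary and classes of structures are closed under isomorphism. We write $\K_\lambda$ and $\K_{\geq\lambda}$ for the members of $\K$ of size $\lambda$ and of size at least $\lambda$, and $f[X]$ for the image of a set $X$ under a function $f$. The letter $\theta$ always denotes a regular uncountable cardinal. General references are \cite{Dickmann,Baldwin,Jech}.

\subsection{Preliminaries on infinitary logic}

Formulas of $\LL_{\infty,\theta}$ have fewer than $\theta$ free variables. The \emph{$\theta$-type} of a tuple of length $<\theta$ is the collection of the formulas of $\LL_{\infty,\theta}$ which it satisfies.

\begin{definition}
A partial function $f$ from a structure $M$ to a structure $N$ is a \emph{$\theta$-map} if $\bar a$ and $f(\bar a)$ have the same $\theta$-type for every tuple $\bar a$ from $\dom(f)$ of length $<\theta$, the empty tuple included. We write $M\pr_\theta N$ if $M$ is a substructure of $N$ and the inclusion is a $\theta$-map. For a limit cardinal $\mu$, we write $M\pr_{<\mu}N$ if $M\pr_\theta N$ for all $\theta<\mu$.
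\end{definition}

Inverses, composites and restrictions of $\theta$-maps are $\theta$-maps. The next fact is the usual back-and-forth theorem (cf.~\cite[Ch.~5]{Dickmann}).

\begin{fact}\label{fact:karp}
Let $f$ be a $\theta$-map from $M$ to $N$ of size $<\theta$, and let $X\subseteq M$ and $Y\subseteq N$ have size $<\theta$. Then $f$ extends to a $\theta$-map with $X$ in its domain and $Y$ in its range. Conversely, if each member of a family of partial isomorphisms from $M$ to $N$ can be extended within the family to cover any such $X$ and $Y$, then the members of the family are $\theta$-maps.
\end{fact}

\begin{lemma}\label{lem:cover}
Let $\mathcal{P}$ be a family of substructures of $N$ such that every subset of $N$ of size $<\theta$ lies in a member of $\mathcal{P}$. Suppose that any tuple of length $<\theta$ which lies in two members of $\mathcal P$ has the same $\theta$-type in both. Then $P\pr_\theta N$ for all $P\in\mathcal{P}$. In particular, the union of a $\pr_\theta$-chain of cofinality $\geq\theta$ is a $\pr_\theta$-extension of each of its members.
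\end{lemma}
\begin{proof}
We show by induction on $\varphi$ that $N\models\varphi(\bar a)$ if and only if $P\models\varphi(\bar a)$, for all $P\in\mathcal P$ and $\bar a$ from $P$. The only point to check is the case where $N\models\exists\bar y\,\varphi'(\bar y,\bar a)$. Choose $P'\in\mathcal P$ containing $\bar a$ and a witness. By the induction hypothesis $P'\models\exists\bar y\,\varphi'(\bar y,\bar a)$, and so the same holds in $P$.
\end{proof}

\begin{lemma}\label{lem:scott}
Let $\chi=\chi^{<\theta}\geq|L|$, and let $\psi\in\LL_{\chi^+,\theta}(L)$ have exactly one model $M$ of size $\chi$. Let $N\models\psi$ have size $\geq\chi$. Then:
\begin{enumerate}[(1)]
\item every $A\subseteq N$ of size $\leq\chi$ is contained in some $N'\pr_\theta N$ of size $\chi$, and in particular $N\equiv_{\infty,\theta}M$;
\item the $\theta$-type of any tuple from $N$ is equivalent to a formula of $\LL_{\chi^+,\theta}$.
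\end{enumerate}
\end{lemma}
\begin{proof}
As $M$ has only $\chi$ tuples of length $<\theta$, its Scott analysis in $\LL_{\infty,\theta}$ terminates below $\chi^+$. So the $\theta$-type of each tuple $\bar a$ from $M$ is equivalent, in all structures, to a formula $\varphi_{\bar a}\in\LL_{\chi^+,\theta}$. Let $\Delta$ be the set of subformulas of $\psi$ and of the formulas $\varphi_{\bar a}$. Since $|\Delta|\leq\chi=\chi^{<\theta}$, closing under Skolem functions gives a $\Delta$-elementary substructure $N'\supseteq A$ of size $\chi$. Then $N'\cong M$, so each tuple from $N'$ satisfies some $\varphi_{\bar a}$ in $N'$, and hence in $N$. Both claims follow.
\end{proof}

\subsection{Preliminaries on abstract elementary classes}

\begin{definition}\label{def:aec}
Let $\pr$ be a partial order on a class $\K$ of $L$-structures which is invariant under isomorphisms and implies the substructure relation. Then $(\K,\pr)$ is an \emph{$\AEC$} if the following hold.
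\begin{enumerate}[(1)]
\item (Unions) The union $N$ of a continuous $\pr$-chain $(N_i)_{i<\gamma}$ is in $\K$, and $N_i\pr N$ for all $i<\gamma$.
\item (Smoothness) If in addition $N_i\pr N^*$ for all $i<\gamma$, then $N\pr N^*$.
\item (Coherence) If $N_0\pr N$, $N_1\pr N$ and $N_0\subseteq N_1$, then $N_0\pr N_1$.
\item (L\"owenheim-Skolem) There is $\mu\geq|L|+\aleph_0$ such that whenever $A\subseteq N\in\K$, there is $N'\pr N$ with $A\subseteq N'$ and $|N'|\leq|A|+\mu$.
\end{enumerate}
As in \cite{HPQ}, $(\K,\pr)$ is a \emph{weak $\AEC$} if it satisfies (1) and (4).
\end{definition}

\begin{remark}\label{rem:aec}
We use three standard observations. First, an $\AEC$ is closed under arbitrary $\pr$-directed unions. Secondly, given (1)--(3), it is enough to verify (4) for $|A|\leq\mu$, since the general case follows by induction on $|A|$, using continuous chains. Thirdly, if $(\K_{\geq\mu},\pr)$ is an $\AEC$, then $\K$ forms an $\AEC$: let each member of size $<\mu$ be comparable only with itself.
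\end{remark}

\begin{fact}[Shelah \cite{Sh87}, Shelah-Villaveces \cite{ShV}]\label{fact:presentation}
A class which forms an $\AEC$ is both projective and axiomatisable.
\end{fact}

We also need the Ehrenfeucht-Mostowski models given by Morley's method (cf.~\cite[App.~A]{Baldwin}).

\begin{fact}\label{fact:EM}
If $\K$ is a projective class of $L$-structures with arbitrarily large members, then there is an Ehrenfeucht-Mostowski template, in some signature extending $L$, such that for every infinite linear order $I$ the $L$-reduct $\EM(I)$ of the structure generated by $I$ belongs to $\K$.
\end{fact}

\subsection{Preliminaries on infinitary combinatorics}

If $D$ is a club in a limit ordinal $\beta$, then $\acc(D)$ is the set of limit points of $D$ below $\beta$. The principle $\square_\nu$ states that there are clubs $D_\beta\subseteq\beta$, for limit $\beta<\nu^+$, such that $\otp(D_\beta)\leq\nu$ and $D_\alpha=D_\beta\cap\alpha$ for all $\alpha\in\acc(D_\beta)$.

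\begin{definition}
An infinite cardinal $\nu$ is \emph{$\theta$-good} if $\nu^{<\theta}=\nu$, $2^\nu=\nu^+$ and $\square_\nu$ holds. We write $\SQ$ for the statement that for every $\theta$ there is a $\theta$-good cardinal.
\end{definition}

Notice that a $\theta$-good cardinal has cofinality at least $\theta$. The following fact is a consequence of Jensen's fine structure theory and his Covering Theorem (cf.~\cite{Jensen,Devlin}).

\begin{fact}\label{fact:SQ}
If $V=L$, then every regular $\nu\geq\theta$ is $\theta$-good. If $0^\sharp$ does not exist, then every singular strong limit cardinal of cofinality $\geq\theta$ is $\theta$-good. In both cases $\SQ$ holds.
\end{fact}

\begin{lemma}\label{lem:diamond}
Let $\nu$ be $\theta$-good and let $S\subseteq\nu^+$ be a stationary set of limit ordinals of cofinality $<\theta$. Then there are a stationary $E\subseteq S$, a $\square_\nu$-sequence $(D_\beta)$ and functions $h_\delta:\delta\to\delta$, for $\delta\in E$, such that:
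\begin{enumerate}[(1)]
\item $\acc(D_\beta)\cap E=\emptyset$ for all $\beta$;
\item for every $h:\nu^+\to\nu^+$, the set $\{\delta\in E:h\res\delta=h_\delta\}$ is stationary.
\end{enumerate}
\end{lemma}
\begin{proof}
Take any $\square_\nu$-sequence, and a stationary $E\subseteq S$ on which $\otp(D_\delta)$ has a constant value $\eta$. Removing the first $\eta+1$ elements from every $D_\beta$ of order type $>\eta$ gives a $\square_\nu$-sequence satisfying (1). Clause (2) is $\diamondsuit(E)$. By Shelah \cite{Sh10}, if $\nu$ is uncountable and $2^\nu=\nu^+$, then diamond holds on every stationary subset of $\nu^+$ whose members have cofinality different from $\cf(\nu)$. This applies to $E$.
\end{proof}

\section{$\nu^+$-categorical sentences}\label{sec:succ}

In this section we study what follows from categoricity in one successor cardinal. No submodel relation is assumed.

\begin{context}\label{context:one}
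We fix $\theta$, a signature $L$ of size $<\theta$, a sentence $\psi\in\LL_{\theta,\theta}(L)$ with class of models $\K$, and a $\theta$-good cardinal $\nu$. We let $\lambda=\nu^+$, we assume that $\K$ is $\lambda$-categorical, and we fix $M\in\K$ with universe $\lambda$.
\end{context}

Since $\lambda^{<\lambda}=\lambda$, Lemma~\ref{lem:scott} shows that every member of $\K_{\geq\lambda}$ is $\LL_{\infty,\lambda}$-equivalent to $M$.

\subsection{Unions of elementary maps}

The Construction Principle describes a chain of strong submodels whose union is not strong. The next theorem excludes the analogous configuration for $\lambda$-maps, along almost all initial segments of $M$ of small cofinality.

\begin{theorem}\label{thm:limit}
There is a club $C\subseteq\lambda$ of limit ordinals with the following property. Let $\delta\in C$ have cofinality $<\theta$, let $P$ be any $L$-structure, and let $f:\delta\to P$ be such that $f\res\alpha$ is a $\lambda$-map from $M$ to $P$ for all $\alpha<\delta$. Then $f$ is a $\lambda$-map.
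\end{theorem}
\begin{proof}
We may assume that $L$ is relational, by passing to graphs. It is also enough to treat the case $P=M$, since by Fact~\ref{fact:karp} we can compose $f$ with a $\lambda$-map from $\ran(f)$ into $M$. Let $U_\alpha$ be the ordinal product $\nu\cdot\alpha$, so that $U_\delta=\delta$ for club many $\delta<\lambda$. Suppose that the theorem fails. Then there is a stationary set $S$ of limit ordinals $\delta=U_\delta$ of cofinality $<\theta$ for which some $f_\delta:\delta\to M$ is not a $\lambda$-map, although each $f_\delta\res\alpha$ with $\alpha<\delta$ is one. Let $E$, $(D_\beta)$ and $(h_\delta)$ be as in Lemma~\ref{lem:diamond}. We build a structure $N\equiv_{\infty,\lambda}M$ with universe $\lambda$ which is not isomorphic to $M$. As $N\models\psi$, this is a contradiction.

For injections $u,v:U_\alpha\to M$, write $u\sim v$ if $vu^{-1}$ is a $\lambda$-map from $M$ to $M$. This is an equivalence relation, and it is preserved under restrictions. Call a function $\delta\to\delta$ \emph{admissible} if it is a bijection which sends bounded subsets of $\delta$ to bounded subsets. Since $\lambda^\nu=\lambda$, we can list the pairs $(\gamma,X)$ with $\gamma<\lambda$ and $X\in[M]^{\leq\nu}$ as $(\gamma_\alpha,X_\alpha)_{\alpha<\lambda}$, with $\gamma_\alpha\leq\alpha$. We define injections $e_\beta,t_\beta:U_\beta\to M$, by recursion on $\beta<\lambda$, such that:
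\begin{enumerate}[(a)]
\item $e_\beta\res U_\alpha\sim t_\alpha$ and $t_\beta\res U_\alpha\sim t_\alpha$ for all $\alpha<\beta$;
\item $t_\beta=e_\beta$ if $\beta\notin E$;
\item $e_\alpha\subseteq e_\beta$ if $\beta$ is a limit ordinal and $\alpha\in\acc(D_\beta)$.
\end{enumerate}
The map $t_\beta$ prescribes the type of $U_\beta$ in $N$, while the maps $e_\beta$ carry the construction through limit stages. We start with $e_0=t_0=\emptyset$.

\smallskip
\noindent\underline{Case 1}. $\beta=\alpha+1$.
\newline Extend $t_\alpha t_{\gamma_\alpha}^{-1}$ to a $\lambda$-map $k_\alpha$ with $X_\alpha$ in its domain. Let $e_\beta=t_\beta$ be an injection extending $t_\alpha$ whose range contains $k_\alpha[X_\alpha]$. This is possible because $|U_\beta\setminus U_\alpha|=\nu$.

\smallskip
\noindent\underline{Case 2}. $\beta$ is a limit ordinal.
\newline We first define $e_\beta$. Notice that $e_\alpha=t_\alpha$ for all $\alpha\in\acc(D_\beta)$, as these ordinals are not in $E$. If $\acc(D_\beta)$ is unbounded in $\beta$, then these maps form a chain by (c), and we let $e_\beta$ be their union. Otherwise $\cf(\beta)=\omega$. Let $\alpha_0$ be the largest element of $\acc(D_\beta)\cup\{0\}$, and let $(\alpha_n)_{n<\omega}$ be increasing and cofinal in $\beta$. Put $u_0=e_{\alpha_0}=t_{\alpha_0}$. Given $u_n\sim t_{\alpha_n}$, we have $u_n\sim t_{\alpha_{n+1}}\res U_{\alpha_n}$, and so by Fact~\ref{fact:karp} we can extend $u_n$ to some $u_{n+1}\sim t_{\alpha_{n+1}}$. Let $e_\beta=\bigcup_{n<\omega}u_n$. In both cases $e_\beta$ satisfies (a) and (c).

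If $\beta\in E$, $h_\beta$ is admissible and $h_\beta\sim e_\beta$, then we let $t_\beta=f_\beta h_\beta$. In all other cases we let $t_\beta=e_\beta$. To verify (a) in the former case, let $\alpha<\beta$. The set $h_\beta[U_\alpha]$ is bounded in $\beta$, so $f_\beta$ is a $\lambda$-map on it, and therefore
\[t_\beta\res U_\alpha\sim h_\beta\res U_\alpha\sim e_\beta\res U_\alpha\sim t_\alpha.\]
This completes the recursion. Since $f_\delta$ is not a $\lambda$-map, we have arranged that:
\begin{enumerate}[(a)]
\item[(d)] if $\delta\in E$ and $h_\delta$ is admissible, then $t_\delta\not\sim h_\delta$.
\end{enumerate}

By (a), there is a unique structure $N$ on $\lambda$ for which every $t_\alpha$ is a partial isomorphism from $N$ to $M$. We claim that the family of all $u$ with $u\sim t_\gamma$ for some $\gamma<\lambda$ has the back-and-forth property. Let $u\sim t_\gamma$. As in Case~2, for every $\beta>\gamma$ we can extend $u$ to some $u'\sim t_\beta$, and this takes care of the domain. For the range, let $Y\in[M]^{\leq\nu}$. Extend $t_\gamma u^{-1}$ to a $\lambda$-map $k$ with domain $\ran(u)\cup Y$, and choose $\alpha$ such that $(\gamma_\alpha,X_\alpha)=(\gamma,k[Y])$. Then $k_\alpha k$ maps $\ran(u)\cup Y$ into $\ran(t_{\alpha+1})$, and $k_\alpha ku=t_{\alpha+1}\res U_\gamma$. Extend $(k_\alpha k)^{-1}$ to a $\lambda$-map $k'$ with domain $\ran(t_{\alpha+1})$. Then $u'=k't_{\alpha+1}$ is in the family, it extends $u$, and its range contains $Y$.

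By Fact~\ref{fact:karp}, each $t_\alpha$ is a $\lambda$-map from $N$ to $M$, and so $N\equiv_{\infty,\lambda}M$. Suppose that $h:N\to M$ is an isomorphism. Then $h\res U_\alpha\sim t_\alpha$ for all $\alpha<\lambda$. Moreover, $h\res\delta$ is admissible for club many $\delta$, and among these there is some $\delta\in E$ with $h\res\delta=h_\delta$. This contradicts (d).
\end{proof}

\subsection{Charts}

We fix a club $C$ as in Theorem~\ref{thm:limit}; any smaller club would do as well. For the rest of this section, $\sigma<\theta$ is an infinite regular cardinal, $(N_i)_{i<\sigma}$ is a $\pr_\lambda$-chain in $\K_{\geq\lambda}$, not necessarily continuous, and $N$ is its union. We do not know at this point that $N\in\K$.

\begin{definition}
A \emph{chart} is a function $g:\delta\to N$, where $\delta\in C$ and $\cf(\delta)=\sigma$, such that for every $\alpha<\delta$ there is $i<\sigma$ for which $g\res\alpha$ is a $\lambda$-map from $M$ to $N_i$. The chart $g$ \emph{covers} $A\subseteq N$ if for every $i<\sigma$ there is $\alpha<\delta$ with $A\cap N_i\subseteq g[\alpha]$.
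\end{definition}

\begin{lemma}\label{lem:charts}
The following hold.
\begin{enumerate}[(1)]
\item Every $A\subseteq N$ of size $\leq\nu$ is covered by a chart.
\item If $g$ covers $A$, then $g^{-1}\res(A\cap N_i)$ is a $\lambda$-map from $N_i$ to $M$ for all $i<\sigma$.
\item Let $f:N\to P$ be such that each $f\res N_i$ is a $\lambda$-map from $N_i$ to $P$. Then $fg$ is a $\lambda$-map from $M$ to $P$ for every chart $g$.
\item If $g_0$ and $g_1$ are charts, then $g_1^{-1}g_0$ is a $\lambda$-map from $M$ to $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We build a strictly increasing continuous sequence $(\delta_i)_{i<\sigma}$ in $C\cup\{0\}$, and an increasing sequence of $\lambda$-maps $g_i:\delta_i\to N_i$, starting from the empty map. Given $g_i$, use Fact~\ref{fact:karp} first to add $A\cap N_i$ to its range, and then to enlarge the domain to an ordinal $\delta_{i+1}\in C$ above $\delta_i$. At a limit $j<\sigma$, the ordinal $\delta_j$ is in $C$ and has cofinality $<\theta$, and so $g_j=\bigcup_{i<j}g_i$ is a $\lambda$-map into $N_j$ by Theorem~\ref{thm:limit}. Then $\bigcup_{i<\sigma}g_i$ is a chart covering $A$.

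(2) Choose $\alpha$ with $A\cap N_i\subseteq g[\alpha]$ and $j\geq i$ such that $g\res\alpha$ is a $\lambda$-map into $N_j$, and recall that $N_i\pr_\lambda N_j$.

(3) Each proper initial segment of $fg$ is a $\lambda$-map, so Theorem~\ref{thm:limit} applies.

(4) Let $g$ be a chart covering $\ran(g_0)\cup\ran(g_1)$. By (2), each proper initial segment of $g^{-1}g_0$ is a $\lambda$-map, and hence so is $g^{-1}g_0$ itself. The same holds for $g^{-1}g_1$, and $g_1^{-1}g_0=(g^{-1}g_1)^{-1}(g^{-1}g_0)$.
\end{proof}

\section{Weak $\AEC$s and projective classes}\label{sec:weak}

We prove in this section Main Theorem~1. In Section~\ref{subsec:filtered} we show that the chain axioms hold as soon as the domains of charts are elementary substructures of $M$. In Section~\ref{subsec:existence} we verify this condition for weak $\AEC$s and for projective classes.

\subsection{Filtered models}\label{subsec:filtered}

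\begin{definition}
A structure $M$ of size $\nu^+$ is \emph{$\theta$-filtered} if it is the union of a continuous increasing chain $(M_\alpha)_{\alpha<\nu^+}$ such that $|M_\alpha|\leq\nu$ and $M_\alpha\pr_\theta M$ for all $\alpha<\nu^+$.
\end{definition}

\begin{proposition}\label{prop:chains}
In Context~\ref{context:one}, suppose that $M$ is $\theta$-filtered. Let $N$ be the union of a $\pr_\lambda$-chain $(N_i)_{i<\gamma}$ in $\K_{\geq\lambda}$, where $\gamma$ is a limit ordinal. Then:
\begin{enumerate}[(1)]
\item $N_i\pr_\theta N$ for all $i<\gamma$, and in particular $N\in\K$;
\item if $N_i\pr_\lambda N^*$ for all $i<\gamma$, then $N\pr_\theta N^*$.
\end{enumerate}
\end{proposition}
\begin{proof}
By passing to a cofinal subchain we may assume that $\gamma$ is a regular cardinal $\sigma$. If $\sigma\geq\theta$, then both claims follow from Lemma~\ref{lem:cover}, so let $\sigma<\theta$. Since $M$ is $\theta$-filtered, we can shrink $C$ so that every $\delta\in C$ is the universe of a substructure $M\res\delta\pr_\theta M$. A chart $g:\delta\to N$ preserves quantifier-free formulas, because finite subsets of $\delta$ are bounded. It is therefore an isomorphism from $M\res\delta$ onto a substructure $P_g$ of $N$, and the $\theta$-type of a tuple $\bar a$ in $P_g$ is the $\theta$-type of $g^{-1}(\bar a)$ in $M$.

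By Lemma~\ref{lem:charts}(1) and (4), the structures $P_g$ satisfy the hypotheses of Lemma~\ref{lem:cover}. So $P_g\pr_\theta N$ for every chart $g$. Now let $\bar a$ be a tuple from $N$ of length $<\theta$, and let $g$ be a chart covering it. We have just shown that the $\theta$-type of $\bar a$ in $N$ is that of $g^{-1}(\bar a)$ in $M$. If $\bar a$ lies in $N_i$, then by Lemma~\ref{lem:charts}(2) this is also its $\theta$-type in $N_i$, which proves (1). In the situation of (2), $g$ is a $\lambda$-map from $M$ to $N^*$ by Lemma~\ref{lem:charts}(3), and so this is also the $\theta$-type of $\bar a$ in $N^*$.
\end{proof}

The conclusion of Proposition~\ref{prop:chains} concerns a weaker logic than its hypothesis. This loss disappears if we have infinitely many categoricity cardinals.

\begin{theorem}\label{thm:filtered}
Let $\K$ be the class of models of $\psi\in\LL_{\theta_0,\theta_0}(L)$, where $|L|<\theta_0$. Suppose that for each $n<\omega$ we have a regular uncountable $\theta_n$ and a $\theta_n$-good cardinal $\nu_n<\theta_{n+1}$ such that $\K$ is $\nu_n^+$-categorical and its member of size $\nu_n^+$ is $\theta_n$-filtered. Let $\mu=\sup_{n<\omega}\theta_n$. Then $(\K_{\geq\mu},\pr_{<\mu})$ is an $\AEC$ with L\"owenheim-Skolem number $\mu$.
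\end{theorem}
\begin{proof}
Let $\lambda_n=\nu_n^+$. Clearly $\pr_{<\mu}$ is an invariant partial order satisfying Coherence. A $\pr_{<\mu}$-chain is a $\pr_{\lambda_n}$-chain for every $n$, so Unions and Smoothness follow by applying Proposition~\ref{prop:chains} for every $n$.

Let $A\subseteq N\in\K_{\geq\mu}$ with $|A|\leq\mu$, and write $A=\bigcup_{n<\omega}A_n$ with $|A_n|\leq\lambda_n$. By Lemma~\ref{lem:scott} there is an increasing sequence of structures $P_n\pr_{\lambda_n}N$ with $A_n\subseteq P_n$ and $|P_n|=\lambda_n$. Their union $P$ has size $\mu$. For each $k$, the sequence $(P_n)_{n\geq k}$ is a $\pr_{\lambda_k}$-chain of $\pr_{\lambda_k}$-substructures of $N$, and so $P\pr_{\theta_k}N$ by Proposition~\ref{prop:chains}. Thus $P\pr_{<\mu}N$, and we conclude by Remark~\ref{rem:aec}.
\end{proof}

\subsection{Existence of filtrations}\label{subsec:existence}

The two lemmas below are theorems of $\mathrm{ZFC}$, and they do not assume axiomatisability. Clause (1) of the first is due to Shelah in the case of $\AEC$s (cf.~\cite[\S1]{Sh09} and \cite{BV}). We repeat the argument to make it clear that it uses neither Smoothness nor Coherence.

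\begin{lemma}\label{lem:weak}
Let $(\K,\pr)$ be a weak $\AEC$ which is categorical in $\nu=\nu^{<\theta}$.
\begin{enumerate}[(1)]
\item If $A,B\in\K_\nu$ and $A\pr B$, then $A\pr_\theta B$.
\item If there are such $A$ and $B$ with $A\neq B$, then $\K$ has a $\theta$-filtered member of size $\nu^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $A\pr B$ in $\K_\nu$, categoricity and the Unions axiom provide a continuous $\pr$-chain $(A_\alpha)_{\alpha<\nu^+}$ in $\K_\nu$, together with isomorphisms $\pi_\alpha:B\to A_{\alpha+1}$ such that $\pi_\alpha[A]=A_\alpha$.

We prove (1) by induction on formulas, for all pairs at once. The only case to consider is that $\varphi(\bar y,\bar x)$ is absolute for all pairs, while $\exists\bar y\,\varphi(\bar y,\bar a)$ holds in $B$ and fails in $A$. Take the chain above and let $\bar a_\alpha=\pi_\alpha(\bar a)$. If $\cf(\alpha)=\theta$, then $\bar a_\alpha$ lies in $A_\gamma$ for some $\gamma<\alpha$. By Fodor's Lemma and $\nu^{<\theta}=\nu$, there are $\alpha<\beta$ with $\bar a_\alpha=\bar a_\beta$. Some $\bar b$ satisfies $\varphi(\bar y,\bar a_\alpha)$ in $A_{\alpha+1}$, and hence in $A_\beta$. But $\exists\bar y\,\varphi(\bar y,\bar a_\beta)$ fails in $A_\beta$, a contradiction.

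For (2), the chain associated with a pair $A\neq B$ is strictly increasing, so its union is in $\K_{\nu^+}$. It is $\theta$-filtered by (1) and Lemma~\ref{lem:cover}.
\end{proof}

\begin{lemma}\label{lem:projective}
Let $\K$ be a projective class with arbitrarily large members. Then there is $\chi$ such that, whenever $\nu=\nu^{<\theta}\geq\chi$, the class $\K$ has a $\theta$-filtered member of size $\nu^+$.
\end{lemma}
\begin{proof}
Let $\chi$ be an infinite bound on the size of the signature in Fact~\ref{fact:EM}. Call a linear order \emph{$\theta$-dense} if for any two subsets $X<Y$ of size $<\theta$, possibly empty, there is a point strictly between them. If $I\subseteq J$ are $\theta$-dense, then the order isomorphisms between subsets of $I$ and of $J$ of size $<\theta$ induce a family of partial isomorphisms as in Fact~\ref{fact:karp}, and so $\EM(I)\pr_\theta\EM(J)$. It is therefore enough to find linear orders $J_0\subseteq J$, with $|J_0|=\nu<|J|$, such that \emph{every} order between them is $\theta$-dense. Indeed, if we add $\nu^+$ points of $J$ to $J_0$ one at a time, then the corresponding Ehrenfeucht-Mostowski models form the required chain.

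Let $\rho$ be the least cardinal with $\nu^\rho>\nu$. Then $\rho$ is regular, $\theta\leq\rho\leq\nu$ and $\nu^{<\rho}=\nu$. As $\nu^{<\theta}=\nu$, there is a $\theta$-dense order $Q$ of size $\nu$. Let $J=Q^\rho$ with the lexicographic order, and let $J_0$ be the set of eventually constant sequences. Let $X<Y$ be subsets of $J$ of size $<\theta$. We find $z\in J_0$ between them by recursion on the coordinates. Given $z\res\xi$, let
\[X_\xi=\{x(\xi):x\in X,\ x\res\xi=z\res\xi\},\qquad Y_\xi=\{y(\xi):y\in Y,\ y\res\xi=z\res\xi\}.\]
Then $X_\xi\leq Y_\xi$. If the two sets have a common point, let $z(\xi)$ be this point and continue. If not, choose $z(\xi)$ strictly between them and stop, making $z$ constant from $\xi$ on. The recursion continues past $\xi$ only if some $x\in X$ and $y\in Y$ agree on $\xi+1$. There are fewer than $\theta$ such pairs and $\rho\geq\theta$ is regular, so it stops below $\rho$. By construction $X<z<Y$.
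\end{proof}

By Fact~\ref{fact:SQ}, the following theorem contains Main Theorem~1.

\begin{theorem}[$\mathrm{ZFC}+\SQ$]\label{thm:main1}
Let $\K$ be eventually categorical. Then Conditions (1)--(3) of Main Theorem~1 are equivalent, and they imply that $(\K_{\geq\mu},\pr_{<\mu})$ is an $\AEC$ for some $\mu$.
\end{theorem}
\begin{proof}
Suppose that $(\K,\pr)$ is an $\AEC$. By Fact~\ref{fact:presentation}, $\K$ is axiomatisable and projective. For large $\nu$, a member of $\K_{\nu^+}$ has strong substructures $A\subsetneq B$ of size $\nu$, and $A\pr B$ by Coherence. By categoricity, $(\K,\pr)$ has proper extensions. So (1) implies (2) and (3).

Now assume (2) or (3), and let $\psi$ axiomatise $\K$. Choose $\theta_0>|L|$ with $\psi\in\LL_{\theta_0,\theta_0}$, and above the thresholds given by eventual categoricity and by either the existence of proper extensions or Lemma~\ref{lem:projective}. Given $\theta_n$, let $\nu_n$ be $\theta_n$-good and let $\theta_{n+1}=\nu_n^+$. By Lemma~\ref{lem:weak} or Lemma~\ref{lem:projective}, the member of $\K$ of size $\nu_n^+$ is $\theta_n$-filtered. By Theorem~\ref{thm:filtered}, $(\K_{\geq\mu},\pr_{<\mu})$ is an $\AEC$ for $\mu=\sup_{n<\omega}\theta_n$, and (1) follows by Remark~\ref{rem:aec}.
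\end{proof}

\section{Arbitrary categorical classes}\label{sec:arbitrary}

We now drop all assumptions on how the class is presented, and use compactness in place of filtrations. An uncountable regular cardinal $\kappa$ is \emph{$\chi$-strongly compact}, for $\chi\geq\kappa$, if there is a fine $\kappa$-complete ultrafilter on $[\chi]^{<\kappa}$. In this case $\kappa$ is inaccessible, and by \L o\'s's Theorem a set of at most $\chi$ sentences of $\LL_{\kappa,\kappa}$ has a model whenever all its subsets of size $<\kappa$ do.

\begin{context}\label{context:two}
In this section $\kappa$ is $\beth_\kappa(\kappa)$-strongly compact, and for every $\theta<\kappa$ there is a $\theta$-good cardinal below $\kappa$. We let $\K$ be the class of models of a sentence $\psi\in\LL_{\kappa,\kappa}(L)$, where $|L|<\kappa$, and we assume that for some $\kappa_0<\kappa$ the class $\K$ is categorical in every cardinal in the interval $[\kappa_0,\beth_\kappa(\kappa))$. A \emph{model} is a member of $\K_{\geq\kappa}$, \emph{elementary} means $\LL_{\kappa,\kappa}$-elementary, and $\pr$ is the relation of elementary substructure. Chains need not be continuous.
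\end{context}

Context~\ref{context:one} holds for arbitrarily large $\theta<\lambda<\kappa$. For such $\lambda$, Lemma~\ref{lem:scott} shows that all models are $\LL_{\infty,\lambda}$-equivalent, and that the $\lambda$-types which they realise are given by formulas of $\LL_{\kappa,\kappa}$. Conversely, each formula of $\LL_{\kappa,\kappa}$ belongs to $\LL_{\infty,\lambda}$ for some $\lambda<\kappa$. So a map between models is elementary if and only if it is a $\lambda$-map for all regular $\lambda<\kappa$, and the empty map between two models is elementary.

\subsection{Upper bounds and saturation}

\begin{lemma}\label{lem:bounds}
Let $N$ be the union of a $\pr$-chain of models $(N_i)_{i<\gamma}$, where $\gamma$ is a limit ordinal.
\begin{enumerate}[(1)]
\item If $f:N\to P$ and $f':N\to P'$ are maps into models which are elementary on each $N_i$, then $f'f^{-1}$ is an elementary map from $P$ to $P'$.
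\item If $|N|<\beth_\kappa(\kappa)$, then there is a model $N^*$ of size $\leq|N|^{<\kappa}$ with $N_i\pr N^*$ for all $i<\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\gamma$ is a regular cardinal $\sigma$. If $\sigma\geq\kappa$, then (1) is immediate, and in (2) we can take $N^*=N$. So let $\sigma<\kappa$. Given $A\subseteq N$ of size $<\kappa$, take $\theta<\lambda<\kappa$ as in Context~\ref{context:one} with $\theta>\sigma+|A|$, and let $g$ be a chart covering $A$. Here $\lambda$ can be arbitrarily large below $\kappa$.

By Lemma~\ref{lem:charts}(3), both $fg$ and $f'g$ are $\lambda$-maps. So $f'f^{-1}$ is a $\lambda$-map on $f[A]$, and this proves (1).

For (2), let $T$ be the union of the $\LL_{\kappa,\kappa}$-diagrams of the models $N_i$. It has size at most $|N|^{<\kappa}<\beth_\kappa(\kappa)$. Given $T_0\subseteq T$ of size $<\kappa$, let $A$ be its set of parameters, and take $\lambda$ so large that $T_0\subseteq\LL_{\infty,\lambda}$. By Lemma~\ref{lem:charts}(2), $T_0$ holds in the member of $\K$ of size $\lambda$ when each $a\in A$ is interpreted as $g^{-1}(a)$. So $T$ has a model by compactness, and one of the required size by the L\"owenheim-Skolem Theorem.
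\end{proof}

With upper bounds available, we can build saturated models in the usual way (cf.~\cite{MaSh} for the case of $\LL_{\kappa,\omega}$).

\begin{lemma}\label{lem:saturation}
Let $\kappa\leq\rho=\rho^{<\kappa}<\beth_\kappa(\kappa)$. Then every elementary map between models of size $\geq2^\rho$ is a $\rho^+$-map.
\end{lemma}
\begin{proof}
Let $\chi=2^\rho$. By a \emph{type} over a model $P$ we mean here a set of formulas of $\LL_{\kappa,\kappa}$, in a fixed list of $\rho$ variables and with at most $\rho$ parameters from $P$ in all, whose subsets of size $<\kappa$ are realised in $P$. If $|P|=\chi$, then there are at most $\chi$ types over $P$. By compactness, using separate constants for different types, they are all realised in an elementary extension of size $\chi$. Iterate this step $\rho^+$ times, using Lemma~\ref{lem:bounds}(2) at limit stages. The union $P^*$ is a model of size $\chi$ and an elementary extension of each stage, so it realises every type over itself.

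Let $f$ be an elementary map from $P^*$ to $P^*$ of size $\leq\rho$, and let $\bar c$ be a $\rho$-tuple from $P^*$. The image under $f$ of the $\LL_{\kappa,\kappa}$-type of $\bar c$ over $\dom(f)$ is again a type, since the satisfiability of each of its subsets of size $<\kappa$ is expressed by a formula of $\LL_{\kappa,\kappa}$. So $f$ extends to $\bar c$, and the same is true of $f^{-1}$. By Fact~\ref{fact:karp}, all these maps are $\rho^+$-maps.

Finally, let $f$ be an elementary map between two models of size $\geq\chi$, where we may assume that $|f|\leq\rho$. By Lemma~\ref{lem:scott} and categoricity in $\chi$, both models are $\LL_{\infty,\rho^+}$-equivalent to $P^*$. Choose $\rho^+$-maps $k:\dom(f)\to P^*$ and $k':\ran(f)\to P^*$. Then $k'fk^{-1}$ is elementary, so it is a $\rho^+$-map, and hence so is $f$.
\end{proof}

\subsection{Models of singular cardinality}

A model of strong limit cardinality of cofinality $\sigma$ is the union of an elementary chain of length $\sigma$ of smaller models. So there is \emph{one} chain of that length with the right union. We transfer this property to all chains, by an argument modelled on the uniqueness of special models.

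\begin{proposition}\label{prop:singular}
Let $\sigma<\kappa$ be an infinite regular cardinal and let $\mu=\beth_\sigma(\kappa)$. Let $N$ be the union of a $\pr$-chain $(N_i)_{i<\sigma}$ in $\K_{\geq\mu}$, and suppose that $N_i\pr N^*$ for all $i<\sigma$. Then $N\pr N^*$.
\end{proposition}
\begin{proof}
The cardinal $\mu$ is a strong limit of cofinality $\sigma$. By Lemma~\ref{lem:saturation} and Fact~\ref{fact:karp}, an elementary map of size $<\mu$ between models of size $\geq\mu$ can be extended so as to add any set of size $<\mu$ to its domain or to its range. Let $P\in\K_\mu$, and write $P=\bigcup_{i<\sigma}X_i$ with $|X_i|<\mu$. Every subset of $P$ of size $<\mu$ lies in an elementary submodel of size $<\mu$.

Fix $A\subseteq N$ of size $<\kappa$. We build increasing sequences of models $P_i\pr P$ of size $<\mu$ and of elementary embeddings $f_i:P_i\to N_i$, for $i<\sigma$, such that $X_i\subseteq P_i$ and $A\cap N_i\subseteq\ran(f_i)$. At stage $j$, the map $\bigcup_{i<j}f_i$ has size $<\mu$, and we claim that it is elementary from $P$ to $N_j$. This is clear unless $j$ is a limit ordinal. In that case it follows from Lemma~\ref{lem:bounds}(1), applied to the chain $(P_i)_{i<j}$, to its inclusion in $P$, and to $\bigcup_{i<j}f_i$. We first add $A\cap N_j$ to the range of this map, and then we enlarge its domain to a model $P_j\pr P$ of size $<\mu$ which contains $X_j$. The result is $f_j$.

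Let $f=\bigcup_{i<\sigma}f_i$. Its domain is $P$, and by Lemma~\ref{lem:bounds}(1) once more, it is an elementary embedding of $P$ into $N^*$. So $A\subseteq f[P]\subseteq N$ and $f[P]\pr N^*$. Thus every formula of $\LL_{\kappa,\kappa}$ with parameters in $A$ which has a solution in $N^*$ has a solution that lies in $N$. Since $A$ was arbitrary, $N\pr N^*$ by the Tarski-Vaught test.
\end{proof}

\begin{theorem}\label{thm:main2}
In Context~\ref{context:two}, $(\K_{\geq\kappa},\pr)$ is an $\AEC$ with L\"owenheim-Skolem number $\kappa$.
\end{theorem}
\begin{proof}
Coherence is clear, and since $\kappa^{<\kappa}=\kappa$, every subset of a model of size $\leq\kappa$ lies in an elementary submodel of size $\kappa$. By Remark~\ref{rem:aec}, it remains to verify Unions and Smoothness. It suffices to consider a chain $(N_i)_{i<\sigma}$ of regular length, with union $N$. The case $\sigma\geq\kappa$ follows from Lemma~\ref{lem:cover}, so let $\sigma<\kappa$.

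Suppose first that $N_i\pr N^*$ for all $i<\sigma$, and expand $N^*$ by a predicate for each $N_i$. As $N$ is defined by a disjunction of length $\sigma$, both our hypotheses and the statement $N\pr N^*$ are expressed by sets of sentences of $\LL_{\kappa,\kappa}$. We may thus replace the expanded structure by any equivalent one. By compactness, there is an equivalent structure in which $N_0$ has size at least $\beth_\sigma(\kappa)$. So $N\pr N^*$ by Proposition~\ref{prop:singular}, and consequently $N_i\pr N$ for all $i<\sigma$.

If no upper bound is given, then we consider the structure $(N,N_i)_{i<\sigma}$. The statements $N_i\pr N$ again depend only on its $\LL_{\kappa,\kappa}$-theory, so by the L\"owenheim-Skolem Theorem we may assume that $|N_0|=|N|=\kappa$. Then Lemma~\ref{lem:bounds}(2) provides an upper bound, and we are in the previous case.
\end{proof}

\begin{remark}
The existence of models of singular size cannot be omitted from the hypotheses. Real Hilbert spaces are axiomatisable in $\LL_{\omega_1,\omega_1}$, and one of infinite dimension $\chi$ has cardinality $\chi^{\aleph_0}$. Under $\mathrm{GCH}$ they are thus categorical in $\nu^+$ whenever $\cf(\nu)>\omega$, and this covers every use of categoricity before Proposition~\ref{prop:singular}. They do not form an $\AEC$, since there is no Hilbert space whose cardinality has cofinality $\omega$. The same example shows that filtrations are needed in Theorem~\ref{thm:filtered}.
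\end{remark}

\section{Applications}\label{sec:applications}

\subsection{Consequences for weak $\AEC$s and projective classes}

It was observed in \cite[\S3.3]{HPQ} that a weak $\AEC$ need not be closed under unions of discontinuous chains. Our first corollary shows that this phenomenon, if it occurs in large cardinals, is by itself enough to rule out an axiomatisation.

\begin{corollary}[$\mathrm{ZFC}+\SQ$]
Let $(\K,\pr)$ be an eventually categorical weak $\AEC$ with proper extensions. Suppose that for arbitrarily large $\rho$ there is a $\pr$-directed family of members of $\K$ of size $2^\rho$ whose union is not in $\K$. Then $\K$ is not axiomatisable.
\end{corollary}
\begin{proof}
Otherwise $(\K_{\geq\mu},\pr_{<\mu})$ is an $\AEC$ for some $\mu$, by Theorem~\ref{thm:main1}. For large $\rho\geq\mu$, the given family is $\pr_{<\mu}$-directed by Lemma~\ref{lem:weak}(1), and so its union is in $\K$.
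\end{proof}

In $L$ the cardinal $\mu$ can be computed. We record the basic case.

\begin{corollary}[$\mathrm{ZFC}+V=L$]
Let $\K$ be an uncountably categorical class in a countable signature which is axiomatised by a sentence of $\LL_{\omega_1,\omega_1}$. Suppose that $\K$ is the class of reducts of the models of a sentence of $\LL_{\omega_1,\omega}$, or that it is a weak $\AEC$ in which every uncountable member has a proper strong extension of the same size. Then $(\K_{\geq\aleph_\omega},\pr_{<\aleph_\omega})$ is an $\AEC$ with amalgamation.
\end{corollary}
\begin{proof}
In the first case the template from Fact~\ref{fact:EM} can be taken countable. So in both cases Theorem~\ref{thm:filtered} applies with $\theta_n=\nu_n=\aleph_{n+1}$. By a theorem of Shelah (cf.~\cite{Sh87} and \cite[Ch.~17]{Baldwin}), if $2^\chi<2^{\chi^+}$, then an $\AEC$ with L\"owenheim-Skolem number $\leq\chi$ which is categorical in $\chi$ and $\chi^+$ has amalgamation in $\chi$. This holds here for all $\chi\geq\aleph_\omega$, and amalgamation in every cardinal implies amalgamation.
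\end{proof}

\begin{remark}
Theorem~\ref{thm:filtered} and Lemma~\ref{lem:projective} require only countably many categoricity cardinals. In particular, under $V=L$, an axiomatisable projective class which is categorical in $\nu^+$ for arbitrarily large regular $\nu$ forms an $\AEC$. It is then eventually categorical by the eventual categoricity theorem for $\AEC$s from the recent preprint \cite{OAI}. Nothing else in this paper depends on that theorem.
\end{remark}

\subsection{The independence of $(\star)$}

It remains to supply two models of set theory. The first is obtained by standard methods, for which we refer to \cite{Cummings}.

\begin{proposition}\label{prop:consistency}
If the existence of a supercompact cardinal is consistent, then it is consistent that $\mathrm{GCH}$ holds and that there are arbitrarily large cardinals $\kappa$ which are $\kappa^{+\kappa}$-strongly compact and are limits of regular cardinals $\nu$ satisfying $\square_\nu$.
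\end{proposition}
\begin{proof}
By \cite{Menas} we may start from a model of $\mathrm{GCH}$ with a supercompact cardinal $\Omega$. By reflection, unboundedly many $\kappa<\Omega$ are $\kappa^{+\kappa+1}$-supercompact. Let $\mathbb{P}_\Omega$ be the Easton support iteration which, at each inaccessible $\alpha<\Omega$, adds a $\square_{\nu_\alpha}$-sequence by initial segments, where $\nu_\alpha=\alpha^{+\alpha+2}$. The forcing at stage $\alpha$ is $(\nu_\alpha+1)$-strategically closed and has size $\nu_\alpha^+$. By the usual factorisation argument, the iteration preserves cofinalities and $\mathrm{GCH}$. Let $G$ be generic, and let $G_\kappa$ be its restriction to $\mathbb P_\kappa$.

Let $\kappa<\Omega$ be $\rho$-supercompact, where $\rho=\kappa^{+\kappa+1}$, and let $j:V\to W$ be a corresponding ultrapower embedding. Then $j(\mathbb{P}_\kappa)\cong\mathbb{P}_\kappa\ast\dot{\mathbb{Q}}$, and $W[G_\kappa]$ is closed under $\rho$-sequences in $V[G_\kappa]$. Since $\nu_\kappa=\rho^+$, the forcing $\mathbb{Q}$ is $\rho^+$-strategically closed in $V[G_\kappa]$. It has at most $|j(\kappa^+)|=\rho^+$ dense subsets in $W[G_\kappa]$. So we can build in $V[G_\kappa]$ a filter which is $\mathbb Q$-generic over $W[G_\kappa]$ and lift $j$, which shows that $\kappa$ is $\rho$-supercompact in $V[G_\kappa]$. The rest of the iteration adds no $\rho$-sequences of ordinals, so this remains true in $V[G]$. In particular $\kappa$ is $\kappa^{+\kappa}$-strongly compact there, and it is the limit of the cardinals $\nu_\alpha$ for inaccessible $\alpha<\kappa$. As $\Omega$ is still inaccessible, $(V_\Omega)^{V[G]}$ is the required model.
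\end{proof}

For the second model we need the following observation, which is presumably folklore.

\begin{proposition}\label{prop:abelian}
The class of free abelian groups does not form an $\AEC$.
\end{proposition}
\begin{proof}
Suppose that it does, under $\pr$, and let $\nu$ be the L\"owenheim-Skolem number. The group $\mathbb{Z}^{(\nu^+)}$ is the union of a continuous $\pr$-chain of subgroups of size $\nu$, and this chain agrees on a club with $(\mathbb{Z}^{(\delta)})_{\delta<\nu^+}$. By invariance under isomorphisms, it follows that $A\pr B$ whenever $A$ and $B/A$ are both free of rank $\nu$. There is a non-free abelian group $G$ which is the union of a discontinuous chain $(G_\alpha)_{\alpha<\omega_1}$ of countable free groups with all quotients $G_\beta/G_\alpha$ free (cf.~\cite[Ch.~VII]{EM2}). The groups $G_\alpha\oplus\mathbb{Z}^{(\nu\times(\alpha+1))}$ form a $\pr$-chain. Its union contains $G$, so it is not free, and this contradicts Remark~\ref{rem:aec}.
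\end{proof}

\begin{proof}[Proof of Main Theorem 2]
A class which forms an $\AEC$ is axiomatisable by Fact~\ref{fact:presentation}. For the converse, assume the conclusion of Proposition~\ref{prop:consistency}, and let $\K$ be the class of models of a sentence $\psi$, categorical in all cardinals $\geq\kappa_0$. Choose one of the given cardinals $\kappa$ so large that $\kappa>\kappa_0+|L|$ and $\psi\in\LL_{\kappa,\kappa}$. Under $\mathrm{GCH}$ we have $\beth_\kappa(\kappa)=\kappa^{+\kappa}$, and every regular $\nu\geq\theta$ with $\square_\nu$ is $\theta$-good. So we are in Context~\ref{context:two}, and $\K$ forms an $\AEC$ by Theorem~\ref{thm:main2} and Remark~\ref{rem:aec}. Thus $(\star)$ holds.

Now let $\kappa$ be strongly compact. Then an abelian group is free as soon as all its subgroups of size $<\kappa$ are free \cite[\S II.3]{EM2}, and this condition is expressed by a sentence of $\LL_{\kappa^+,\kappa}$. So the uncountably categorical class of free abelian groups is axiomatisable, and $(\star)$ fails by Proposition~\ref{prop:abelian}.
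\end{proof}

The free abelian groups are a projective class, and they are a weak $\AEC$ with proper extensions under the relation of direct summand. Hence the equivalence in Main Theorem~1 also fails in the presence of a strongly compact cardinal.

\end{document}
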